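\documentclass[prd,aps,nofootinbib,notitlepage,11pt,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\gs}{g_*^{1/2}}

\begin{document}
\title{Two-component scalar dark matter without semi-annihilations:\\ the $Z_6(13)$ model from 100 GeV to 2 TeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $Z_{2n}$ symmetry can stabilize a complex and a real scalar singlet at the same time. Of the three prototypes of this kind, $Z_6(13)$ is the only one without semi-annihilations. Scans with couplings below one found no viable point in it between $300$ and $1850$ GeV when the complex scalar is the lighter species, and a later analysis with LZ data confined it to the Higgs resonance. We show that the model, with no additional fields, has viable points at every mass from $100$ GeV to $2$ TeV. They give the observed relic density, satisfy the LZ limit and tree-level unitarity, and have the electroweak vacuum as their global minimum. The real scalar, about $3\%$ heavier, carries out the annihilations and is then converted into the complex one, so that less than $10^{-4}$ of the dark matter remains in it. The result follows from analytic bounds on the standard tree-level Boltzmann equations, with no assumption of chemical equilibrium or sudden freeze-out. The couplings grow about linearly with the mass, so the heavier solutions have a low cutoff.
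\end{abstract}

\maketitle

\section{Introduction}
In the scalar singlet model~\cite{singlet,Cline}, one coupling controls both the annihilation of the dark matter and its scattering off nuclei. The relic density therefore fixes the direct detection rate, and away from the Higgs resonance that rate exceeds the LZ limit~\cite{LZ} up to masses of many TeV. The link can be broken if a $Z_N$ symmetry stabilizes several singlets that interact with each other~\cite{ZN,Z5}.

Yaguna and Zapata~\cite{YZ} studied the case of one complex and one real singlet and identified three prototypes: $Z_4$, $Z_6(23)$ and $Z_6(13)$. Using XENON1T data and quartic couplings up to one, they found that semi-annihilations make the first two viable from the weak scale to $2$ TeV. The third has no semi-annihilations. When the complex scalar is the lighter particle, their sample contains nearly degenerate points between $70$ and $300$ GeV and none between $300$ and $1850$ GeV. For the opposite ordering, they opened the sub-TeV range only by adding a field. Carvalho-Corr\^ea et al.~\cite{CC} later confronted the three models with LZ data and with stability and unitarity conditions, followed up to high scales. They reported that the $Z_6(13)$ solutions are confined to the Higgs resonance.

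Here we show that the minimal $Z_6(13)$ model has viable points at every mass between $100$ GeV and $2$ TeV. This closes the gap of Ref.~\cite{YZ} under a direct detection limit that is more than ten times stronger, and with a stable vacuum. We let the couplings exceed one, within the unitarity bounds of Ref.~\cite{CC}, and we do not ask the model to hold up to the Planck scale. Larger couplings are of no use in the singlet model. They help here because the abundance of the species with a large Higgs coupling falls exponentially with the coupling specific to $Z_6(13)$.

The two physical ingredients are known. One is the freeze-out of a species through the annihilations of a slightly heavier partner, as in coannihilation~\cite{GS} and in assisted or exchange-driven freeze-out~\cite{assisted}. The other is the exponential depletion of a heavy species by collisions with a lighter one. It was noted for quartic interactions in the $Z_5$ model~\cite{Z5}, it underlies the zombie mechanism~\cite{zombie}, and its semi-annihilation version has been used to hide a stable doublet~\cite{Zportal}. The first effect needs a small mass splitting, while the second favors a large one. Our contribution is to prove that both can be efficient enough at once over the whole mass range. All numbers are evaluations of closed-form expressions; no scan or numerical integration is involved.

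Section~\ref{sec:model} introduces the model and bounds its reaction rates. Section~\ref{sec:viable} states and proves the result. Section~\ref{sec:disc} discusses its scope and limitations, and Section~\ref{sec:concl} concludes.

\section{The $Z_6(13)$ model}\label{sec:model}
The Standard Model (SM) is extended by a complex singlet $\phi_1$ and a real singlet $\phi_3$, which transform as $\phi_k\to e^{i\pi k/3}\phi_k$. With $X=|H|^2-v^2/2$, the general renormalizable potential is
\begin{align}\label{eq:V}
\mathcal V={}&\lambda_HX^2+(M_1^2+\lambda_{S1}X)|\phi_1|^2+\tfrac12(M_3^2+\lambda_{S3}X)\phi_3^2+\lambda_{43}\phi_3^4\nonumber\\
&+\lambda_{41}|\phi_1|^4+\lambda_{413}|\phi_1|^2\phi_3^2+\tfrac13\lambda'\,(\phi_1^3\phi_3+\text{h.c.}),
\end{align}
where $\lambda'>0$ is the $\lambda'_{41}$ of Ref.~\cite{YZ}. We take $v=246.2\GeV$, $m_h=125.1\GeV$ and $\lambda_H=0.129$, and define
\begin{equation}
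m=\frac{M_1}{1\TeV},\qquad \Delta=\frac{M_3-M_1}{M_1},\qquad x=\frac{M_1}{T}.
\end{equation}
Throughout, $0.1\le m\le2$ and $0.025\le\Delta\le0.035$. Both particles are then stable, since $M_1<M_3<3M_1$, and the Higgs boson cannot decay into them.

The spin-independent cross sections are~\cite{YZ}
\begin{equation}\label{eq:SI}
\sigma_i^{\rm SI}=\frac{\lambda_{Si}^2}{4\pi}\frac{\mu_R^2m_p^2f_p^2}{m_h^4M_i^2}\le 8.9\times10^{-45}\,{\rm cm}^2\;\lambda_{Si}^2\left(\frac{1\TeV}{M_i}\right)^2,
\end{equation}
with $f_p=0.3$ and the reduced mass $\mu_R\le m_p$.

\subsection{Boltzmann equations}
We work in the usual framework~\cite{GG,micro}: tree-level cross sections, Maxwell--Boltzmann statistics, kinetic equilibrium and no asymmetry. Let $n_1$ count both $\phi_1$ and $\phi_1^\dagger$, and let $Y_i$ be $n_i$ divided by the entropy density. The normalized yields $y_i=M_1Y_i/(4.373\times10^{-10}\GeV)$ give
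\begin{equation}\label{eq:Omega}
\Omega h^2=0.120\,\big[y_1+(1+\Delta)y_3\big]_{x\to\infty}.
\end{equation}
With bars for equilibrium values, primes on functions for $d/dx$, and $r=\bar y_3/\bar y_1$, they obey
\begin{align}
x^2y_1'&=-A_1(y_1^2-\bar y_1^2)+Q,\qquad x^2y_3'=-A_3(y_3^2-\bar y_3^2)-Q,\label{eq:BE}\\
Q&=C\,y_1(y_3-ry_1)+B\,(y_3^2-r^2y_1^2).\label{eq:Q}
\end{align}
Each coefficient is $\Lambda^2\gs$ times the thermal average listed in Table~\ref{tab:proc}. Here $\gs$ is the usual degrees-of-freedom parameter~\cite{GG} and
\begin{equation}
\Lambda^2=\sqrt{\pi/45}\,M_{\rm Pl}\times4.373\times10^{-10}\GeV\simeq1411\TeV^2,
\end{equation}
which we round to $1410\TeV^2$ in lower bounds. The evolution starts in equilibrium at any $x_{\rm in}\in[10,20]$.

\begin{table}[t]
\begin{tabular}{c|c|c|c}
Process & Type & Coefficient & Average\\ \hline
$\phi_1+\phi_1^\dagger\to SM+SM$ & 1100 & $A_1$ & $\frac12\langle\sigma v\rangle$\\
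$\phi_3+\phi_3\to SM+SM$ & 3300 & $A_3$ & $\langle\sigma v\rangle$\\
$\phi_3+\phi_3\to\phi_1+\phi_1^\dagger$ & 3311 & $B$ & $\langle\sigma v\rangle$\\
$\phi_3+\phi_1\to\phi_1^\dagger+\phi_1^\dagger$ & 3111 & $C$ & $\langle\sigma v\rangle$
\end{tabular}
\caption{The reactions entering Eqs.~(\ref{eq:BE}) and (\ref{eq:Q}), which also include their conjugates and inverses.}
\label{tab:proc}
\end{table}

From the SM equation of state~\cite{EoS} we take the conservative values
\begin{equation}\label{eq:g}
\gs\ge3.2,\ 4,\ 7,\ 8.5\qquad\text{for}\qquad T\ge10^{-3},\ 0.1,\ 0.2,\ 1\GeV,
\end{equation}
respectively, and $h_{\rm eff}\ge70$ entropy degrees of freedom for $T\ge1.6\GeV$. We also use the loose bounds $\gs<20$, $h_{\rm eff}<110$ and $d\ln h_{\rm eff}/d\ln T<8$. Integrating Eq.~(\ref{eq:g}) gives, for all $T$,
\begin{equation}\label{eq:gint}
\int_0^T\gs\,dT'\ge g_0\,(T-T_0),\qquad (g_0,T_0)=(7,\,0.1\GeV)\ \text{or}\ (8.5,\,0.26\GeV).
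\end{equation}

For a particle of mass $M=zT$, let $R(z)=K_1(z)/K_2(z)$. Then $\langle M/E\rangle=R$ and $\langle E/M\rangle=R+3/z$. The product of these two averages is at least one, so
\begin{equation}\label{eq:R}
1-\frac{3}{2z}\le R(z)\le1 .
\end{equation}
The equilibrium yields are proportional to $z^2K_2(z)/h_{\rm eff}$, and $d\ln(z^2K_2)/dz=-R$. Hence both $\bar y_i$ decrease for $x\ge10$, and
\begin{equation}\label{eq:r}
\tfrac12e^{-\Delta x}\le r\le\tfrac12(1+\Delta)^{3/2}e^{-\Delta x}.
\end{equation}

The solution never leaves the region $y_1\ge\bar y_1$, $y_3\ge\bar y_3$. On its boundary $y_3=\bar y_3$ we have $Q\le0$, so $y_3'\ge0>\bar y_3'$. On the boundary $y_1=\bar y_1$ we have $Q\ge0$, so $y_1'\ge0>\bar y_1'$. In particular, the total yield $y=y_1+y_3$ never increases.

\subsection{Annihilation rates}
In the center-of-mass frame, write the annihilation cross section of either singlet as $\sigma v=\lambda_{Si}^2F(s)/(8\pi s)$. Its thermal average is $(\lambda_{Si}^2/32\pi)\langle F/(EE')\rangle$, where $E$ and $E'$ are the incoming energies. The $WW$ and $ZZ$ channels contribute~\cite{Cline}
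\begin{equation}
F_V=\frac{G(4m_W^2/s)+\frac12G(4m_Z^2/s)}{(1-u)^2},\qquad G(w)=\sqrt{1-w}\,\big(1-w+\tfrac34w^2\big),
\end{equation}
where $u=m_h^2/s$.

The derivative of $\ln G+3w/2$ has the sign of $w^2(2-3w)$. This function vanishes at $w=0$ and is positive at $w=0.8$, so $G\ge e^{-3w/2}$ on $[0,0.8]$. That interval covers all $s\ge4M_3^2$, because $M_3\ge102.5\GeV$. By convexity of the exponential, and since $(4m_W^2+2m_Z^2)/m_h^2<2.72$,
\begin{equation}
F\ge F_V\ge\frac32\,\frac{e^{-2.72u}}{(1-u)^2}\ge1.35 ,
\end{equation}
the minimum being at $1-u=2/2.72$. For $x_0\le x\le60$ we have $T>1.6\GeV$. Setting $\lambda_{S3}=\beta m$ and using Eqs.~(\ref{eq:g}) and (\ref{eq:R}), we obtain in this range
\begin{equation}\label{eq:Am}
A_3\ge A_-\equiv\frac{160\,\beta^2}{(1+\Delta)^2}\left(1-\frac{3}{2x_0}\right)^2 .
\end{equation}

For $\phi_1$ we will have $0\le\lambda_{S1}\le0.01m$, and a crude upper bound is enough. For $s\ge(200\GeV)^2$, setting all phase-space factors to one bounds the contributions of gauge bosons, top quarks and Higgs pairs to $F$ by $4.1$, $2$ and $2$. Light fermions add less than $0.1$. Thus $F<10$ and
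\begin{equation}\label{eq:A1}
A_1\le\Lambda^2\gs\,\frac{10\lambda_{S1}^2}{64\pi M_1^2}<0.0071\,\gs .
\end{equation}

\subsection{Conversion rate}
The amplitude for $\phi_3\phi_1\to\phi_1^\dagger\phi_1^\dagger$ has modulus $2\lambda'$. Including the factor $1/2$ for identical final particles,
\begin{equation}
\langle\sigma v\rangle=\frac{\lambda'^2}{16\pi M_1M_3}\,R(x)\,R\big((1+\Delta)x\big)\,\langle v_f\rangle,\qquad v_f=\sqrt{1-4M_1^2/W^2},
\end{equation}
where $W=\sqrt s$. The last average is taken with the weight $e^{-(E_1+E_3)/T}d^3p_1d^3p_3/(E_1E_3)$. Under this weight $W$ has a density proportional to
\begin{equation}
\sqrt{(W^2-W_0^2)(W^2-\Delta^2M_1^2)}\;K_1(W/T),\qquad W\ge W_0=M_1+M_3 .
\end{equation}
The ratio of this density to $\sqrt{W-W_0}\,e^{-W/T}$ increases with $W$, because $d(ze^zK_1)/dz=ze^z(K_1-K_0)>0$. Since $v_f$ also increases, we get a lower bound on $\langle v_f\rangle$ by setting $W=W_0+Tt$ and averaging with the density $2\sqrt{t/\pi}\,e^{-t}$.

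Put $q=\Delta+t/x$, so that $W=M_1(2+q)$. Then
\begin{equation}
v_f^2=\frac{4q+q^2}{(2+q)^2}\ge\frac{q}{1+q}\ge\frac{q\,e^{-t/x}}{1+\Delta}.
\end{equation}
We absorb the factor $e^{-t/2x}$ in $v_f$ by rescaling $t$. Next we apply Jensen's inequality, as $\sqrt q$ is convex in $\sqrt t$ and $\langle\sqrt t\rangle=2/\sqrt\pi$. The result is
\begin{equation}
\langle v_f\rangle\ge\frac{b(x)}{(1+\Delta)^{1/2}\,\big(1+\frac1{2x}\big)^{3/2}},\qquad b(x)=\sqrt{\Delta+\frac{4}{\pi(x+1/2)}} .
\end{equation}
For $\lambda'=\alpha m$, Eq.~(\ref{eq:R}) now gives
\begin{equation}\label{eq:C}
C\ge\frac{28.05\,\gs\alpha^2}{(1+\Delta)^{3/2}}\left(1-\frac{15}{4x}\right)b(x)\ge\frac{28.05\,\gs\alpha^2\sqrt\Delta}{(1+\Delta)^{3/2}} .
\end{equation}
The second step holds for all $x\ge10$, where $b^2/\Delta\ge1+30/x$ and $(1-7.5/x)(1+30/x)\ge1$. For $x_0\le x\le60$ we will use the first step, in the form
\begin{equation}\label{eq:Cm}
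C\ge C_-(x)\equiv\frac{238\,\alpha^2}{(1+\Delta)^{3/2}}\left(1-\frac{15}{4x_0}\right)b(x).
\end{equation}
Of the other conversion rate we need only $B\ge0$.

\section{The viable parameter space}\label{sec:viable}
We call a point viable if it meets four conditions.
\begin{enumerate}
\item The total relic density is $\Omega h^2=0.120$~\cite{Planck}.
\item With $\xi_i=\Omega_i/\Omega$, the direct detection signal satisfies
\begin{equation}\label{eq:LZ}
\xi_1\sigma_1^{\rm SI}+\xi_3\sigma_3^{\rm SI}\le2\times10^{-47}\,m\ {\rm cm}^2 .
\end{equation}
\item The electroweak vacuum is the global minimum of Eq.~(\ref{eq:V}).
\item The tree-level $s$-wave amplitudes obey $|a_0|\le1/2$ at high energy.
\end{enumerate}
The two signals can be added because the masses are almost equal. The LZ limit has a minimum of $2.2\times10^{-48}\,{\rm cm}^2$ at $40$ GeV and approaches about $3\times10^{-47}m\ {\rm cm}^2$ at large masses~\cite{LZ}, so Eq.~(\ref{eq:LZ}) is slightly stricter than the data.

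\begin{table}[t]
\begin{tabular}{c|ccc}
 & I & II & III\\ \hline
$M_1$ [GeV] & \ $100$--$300$\ & \ $300$--$1000$\ & \ $1000$--$2000$\ \\
$\Delta$ & 0.035 & 0.030 & 0.025\\
$\alpha$ & 7.2 & 6.2 & 5.6\\
$\beta$ & 6.4 & 6.0 & 5.2
\end{tabular}
\caption{The three families of viable points. Families II and III cover the gap found in Ref.~\cite{YZ}.}
\label{tab:fam}
\end{table}

\medskip\noindent\textbf{Result.} \emph{Take any $M_1$ between $100$ GeV and $2$ TeV, and read $\Delta$, $\alpha$ and $\beta$ from Table~\ref{tab:fam}. Choose}
\begin{equation}\label{eq:point}
\lambda'=\alpha m,\qquad\lambda_{41}=\lambda_{413}=\lambda'/3,\qquad\lambda_{43}=0.1,\qquad0\le\lambda_{S1}\le0.01m .
\end{equation}
\emph{Then there is a value $0<\lambda_{S3}<\beta m$ for which the point is viable, and it has $\xi_3<10^{-4}$.}
\medskip

We prove the four conditions in turn.

\subsection{Relic density}
At $\lambda_{S3}=0$ there is too much dark matter. In that case $x^2y'\ge-A_1y^2$, with $A_1<0.15$ and $y(x_{\rm in})>100$, so $1/y(\infty)<0.025$. Moreover, $\Omega$ is continuous in $\lambda_{S3}$, since in the variable $T$ the equations have bounded coefficients on a finite interval. It is therefore enough to show that $\Omega h^2<0.120$ at $\lambda_{S3}=\beta m$.

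The difficulty is that $A_3$ exceeds $C$. Annihilations then push $y_3/y_1$ below $r$, and the usual coannihilation formula underestimates the abundance. We control this effect in three steps, on an interval $x_0\le x\le60$.

\emph{Comparison system.} Choose a constant $0<\hat A\le A_-$. Let $z$ and $z_1$, with $z_3=z-z_1$, solve
\begin{equation}\label{eq:comp}
x^2z'=-\hat A\,(z_3^2-\bar y_3^2),\qquad x^2z_1'=Q(z_1,z_3),
\end{equation}
starting from $z_1=y_1$ and $z_3=y_3+ry_1$ at $x_0$. The solution stays in the convex domain $z>z_1>0$. There, the first right-hand side has derivative $2\hat Az_3\ge0$ with respect to $z_1$, and the second has derivative $Cz_1+2Bz_3\ge0$ with respect to $z$.

Kamke's comparison theorem~\cite{Walter} applies to systems with such nonnegative cross derivatives. It states that a pair of functions obeying the equations with ``$\le$'' in place of ``$=$'', and starting at or below a solution, stays at or below it. The pair $(y,y_1)$ does so, because $y_i\ge\bar y_i$ and $A_3\ge\hat A$. Hence $y\le z$.

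\emph{Lower bound on the heavy fraction.} The ratio $\hat\rho=z_3/z_1$ obeys
\begin{equation}
x^2\hat\rho'=-\hat A\,\frac{z_3^2-\bar y_3^2}{z_1}+z\,\big[C(r-\hat\rho)+B(r^2-\hat\rho^2)\big].
\end{equation}
For $0<\kappa<1$ define
\begin{equation}
\rho_-(x)=\frac\kappa2e^{-\Delta x},\qquad f(x)=\frac{\rho_-}{1+\rho_-}.
\end{equation}
Initially $\hat\rho\ge r>\rho_-$. At any point where $\hat\rho=\rho_-$, Eqs.~(\ref{eq:r}) and (\ref{eq:Cm}) give
\begin{equation}\label{eq:barrier}
x^2\hat\rho'\ge z_1\rho_-^2\left[\frac{(1-\kappa)\,C_-(x)}{\kappa f(x)}-\hat A\right].
\end{equation}
The logarithmic derivative of $C_-/f$ is at least $\Delta(1-f)-1/(2x+1)$. This is positive for $x\ge25$ and $f\le0.16$, which covers all our cases. Suppose then that
\begin{equation}\label{eq:cond}
\hat A\le\frac{(1-\kappa)\,C_-(x_0)}{\kappa f(x_0)} .
\end{equation}
The bracket in Eq.~(\ref{eq:barrier}) is now nonnegative on the whole interval, whereas $\rho_-'<0$. So $\hat\rho$ cannot cross $\rho_-$, and $z_3\ge fz$ throughout.

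\emph{Integration.} We have reached $x^2z'\le-\hat Af^2z^2+\hat A\bar y_3^2$. Let $I(x)=\hat A\int_{x_0}^xf^2\,dx/x^2$. Since $2Iz-I^2z^2\le1$,
\begin{equation}
(I^2z)'\le I'\,(2Iz-I^2z^2)+\frac{\hat AI^2\bar y_3^2}{x^2}\le I'+\frac{\hat AI^2\bar y_3^2}{x^2}.
\end{equation}
The unknown $z(x_0)$ drops out on integration, because $I(x_0)=0$. As $y$ never increases,
\begin{equation}\label{eq:ybound}
y(\infty)\le z(60)\le\frac1{I(60)}+\frac{P}{I(60)^2},\qquad P=\hat A\int_{x_0}^{60}I^2\bar y_3^2\,\frac{dx}{x^2}.
\end{equation}

Both integrals have elementary bounds. First, $f^2$ is convex, as $(f^2)''=2\Delta^2f^2(1-f)(2-3f)>0$. Jensen's inequality gives
\begin{equation}
I(60)\ge I_0\equiv\hat A\left(\frac1{x_0}-\frac1{60}\right)f(\bar x)^2,\qquad\bar x=\frac{\ln(60/x_0)}{1/x_0-1/60}.
\end{equation}
Second, $\bar Y_3=45w^2K_2(w)/(4\pi^4h_{\rm eff})$ with $w=M_3/T$, and $K_2(w)\le1.077\sqrt{\pi/2w}\,e^{-w}$ for $w\ge25$. Together with Eq.~(\ref{eq:R}) this gives $\bar y_3\le\bar y_+e^{-0.969(x-x_0)}$, where
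\begin{equation}
\bar y_+=5.1\times10^9\,m\,w_0^{3/2}e^{-w_0},\qquad w_0=(1+\Delta)x_0 .
\end{equation}
Here we used $1+\Delta-3/(2x_0)\ge0.969$, which holds for the values of $x_0$ chosen below. Finally, $I(x)\le\hat Af(x_0)^2(x-x_0)/x_0^2$, so
\begin{equation}
P\le P_0\equiv0.28\,\big(\hat A/x_0^2\big)^3f(x_0)^4\,\bar y_+^2 .
\end{equation}

\begin{table}[t]
\begin{tabular}{c|ccc}
 & I & II & III\\ \hline
$x_0$ & 25.5 & 26.5 & 27\\
$\kappa$ & 0.79 & 0.75 & 0.74\\
$\hat A$ & 5400 & 4700 & 3650\\ \hline
$A_-$ & 5419 & 4832 & 3673\\
$C_-(x_0)$ & 2896 & 2087 & 1653\\
$f(x_0)$ & \ 0.1393\ & \ 0.1449\ & \ 0.1586\ \\
Right side of Eq.~(\ref{eq:cond}) & 5520 & 4800 & 3660\\
$\bar x$ & 37.95 & 38.79 & 39.20\\
$f(\bar x)$ & 0.0947 & 0.1048 & 0.1219\\
$I_0$ & 1.09 & 1.08 & 1.10\\
$\bar y_+$ & 0.72 & 1.02 & 1.43\\
$P_0$ & 0.032 & 0.039 & 0.046\\ \hline
$(1+\Delta)(1/I_0+P_0/I_0^2)$ & 0.978 & 0.989 & 0.971
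\end{tabular}
\caption{The relic density bound at $\lambda_{S3}=\beta m$. The first three rows are choices. The others are rounded in the direction that weakens the bound.}
\label{tab:relic}
\end{table}

Within a family the mass enters only through $\bar y_+\propto m$, so it suffices to take the largest mass. Table~\ref{tab:relic} lists the numbers. In each column $\hat A\le A_-$, Eq.~(\ref{eq:cond}) holds, and the last entry is below one. By Eqs.~(\ref{eq:Omega}) and (\ref{eq:ybound}), $\Omega h^2<0.120$ at $\lambda_{S3}=\beta m$. Condition 1 is therefore met at some smaller $\lambda_{S3}$, which we fix from now on.

\subsection{Direct detection}
Equation~(\ref{eq:SI}) allows $\sigma_3^{\rm SI}$ to be about $3\times10^{-43}\,{\rm cm}^2$, so $\xi_3$ must be very small. What makes this possible is that the conversion partners of $\phi_3$ do not disappear. Since $y$ never increases, condition 1 implies $y(x)\ge1/(1+\Delta)$ at all times.

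The ratio $\rho=y_3/y_1$ of the true solution obeys
\begin{equation}
x^2\rho'=-A_3\frac{y_3^2-\bar y_3^2}{y_1}+\rho A_1\frac{y_1^2-\bar y_1^2}{y_1}-y\,\big[C(\rho-r)+B(\rho^2-r^2)\big].
\end{equation}
The first term is never positive. The second is at most $\epsilon Cy\rho$ with $\epsilon=10^{-3}$, by Eqs.~(\ref{eq:A1}) and (\ref{eq:C}). Define
\begin{equation}
\rho_+(x)=\frac{(1+\Delta)^{3/2}}{2(1-\epsilon)}\,e^{-\Delta x},\qquad k(x)=\frac{28\,\gs\alpha^2\sqrt\Delta}{(1+\Delta)^{5/2}} .
\end{equation}
Equations~(\ref{eq:r}) and (\ref{eq:C}) give $\rho_+\ge r/(1-\epsilon)$ and $k\le(1-\epsilon)Cy$. Consequently,
\begin{equation}
x^2\rho'\le-k\,(\rho-\rho_+)\qquad\text{whenever }\rho\ge\rho_+ .
\end{equation}

Let $\tilde\rho$ solve the corresponding equality, with $\tilde\rho=\rho_+\ge\rho$ at $x_{\rm in}$. Since $\rho_+$ decreases, $\tilde\rho\ge\rho_+$ at all later times. The difference $\rho-\tilde\rho$ then cannot grow when it is positive, so $\rho\le\tilde\rho$. Solving for $\tilde\rho$,
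\begin{equation}
\rho(\infty)\le\int_{x_{\rm in}}^\infty\Delta\,\rho_+(x)\,e^{-D(x)}\,dx,\qquad D(x)=\int_x^\infty k(\tilde x)\,\frac{d\tilde x}{\tilde x^2}.
\end{equation}
Equation~(\ref{eq:gint}) gives
\begin{equation}
D(x)\ge N\left(\frac1x-\frac{T_0}{M_1}\right),\qquad N=\frac{28\,g_0\,\alpha^2\sqrt\Delta}{(1+\Delta)^{5/2}} .
\end{equation}
We extend the integral down to $x=0$ and use $\int_0^\infty\Delta\,e^{-\Delta x-N/x}dx=\zeta K_1(\zeta)$, with $\zeta=2\sqrt{N\Delta}$. As $\xi_3\le(1+\Delta)\rho(\infty)$, we arrive at
\begin{equation}\label{eq:xi}
\xi_3\le\frac{(1+\Delta)^{5/2}}{2(1-\epsilon)}\,Z,\qquad Z=\zeta K_1(\zeta)\,e^{NT_0/M_1}.
\end{equation}
At large $\zeta$ the Bessel function falls as $e^{-\zeta}$, and $\zeta\approx30\,\Delta^{3/4}\lambda'/m$. This is the exponential dependence on $\lambda'$ announced in the Introduction.

Combining Eqs.~(\ref{eq:SI}) and (\ref{eq:xi}) with $\lambda_{S1}\le0.01m$ and $\lambda_{S3}\le\beta m$,
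\begin{equation}\label{eq:signal}
\xi_1\sigma_1^{\rm SI}+\xi_3\sigma_3^{\rm SI}\le\big(8.9\times10^{-49}+4.55\times10^{-45}\beta^2Z\big)\,{\rm cm}^2 .
\end{equation}
Within a family this bound decreases with $M_1$ while the limit increases, so it suffices to take the smallest mass. Table~\ref{tab:dd} gives the numbers. Condition 2 holds in every case, and $\xi_3\le0.55\,Z<10^{-4}$.

\begin{table}[t]
\begin{tabular}{c|ccc}
 & I & II & III\\ \hline
$(g_0,\,T_0/{\rm GeV})$ & $(7,\,0.1)$ & $(8.5,\,0.26)$ & $(8.5,\,0.26)$\\
$N$ & 1744 & 1471 & 1109\\
$\zeta$ & 15.62 & 13.28 & 10.53\\
$NT_0/M_1$ & 1.75 & 1.28 & 0.29\\
$Z$ & \ $4.9\times10^{-6}$\ & \ $2.9\times10^{-5}$\ & \ $1.51\times10^{-4}$\ \\ \hline
Signal, Eq.~(\ref{eq:signal}) [$10^{-48}\,{\rm cm}^2$] & 1.81 & 5.65 & 19.5\\
Limit, Eq.~(\ref{eq:LZ}) [$10^{-48}\,{\rm cm}^2$] & 2 & 6 & 20
\end{tabular}
\caption{The direct detection bound at the smallest mass of each family. $Z$ is bounded using $K_1(\zeta)\le\sqrt{\pi/2\zeta}\,e^{-\zeta}\,[1+3/(8\zeta)]$.}
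\label{tab:dd}
\end{table}

\subsection{Vacuum stability and unitarity}
With the choice (\ref{eq:point}), the second line of Eq.~(\ref{eq:V}) is at least
\begin{equation}
\tfrac13\lambda'\,|\phi_1|^2\big(|\phi_1|-|\phi_3|\big)^2\ge0 .
\end{equation}
In the first line, $M_1^2+\lambda_{S1}X>0$ because $X\ge-v^2/2$. For $X\ge0$ all the other terms are nonnegative too. For $X<0$ we use $M_3^2\ge2M_3^2|X|/v^2$, which bounds their sum from below by
\begin{equation}
\lambda_HX^2-\tfrac12\eta\,|X|\phi_3^2+\lambda_{43}\phi_3^4,\qquad\eta=\lambda_{S3}-\frac{2M_3^2}{v^2}\le6.4m-33m^2\le0.31 .
\end{equation}
This is positive, since $0.31<4\sqrt{\lambda_H\lambda_{43}}\simeq0.45$. Thus $\mathcal V\ge0$, with equality only at $X=\phi_1=\phi_3=0$, which is condition 3.

The unitarity conditions were derived in Ref.~\cite{CC}. They require $\lambda_H\le4\pi$ and $|\lambda_{Si}|\le8\pi$, and that the eigenvalues of
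\begin{equation}
\begin{pmatrix}6\lambda_H&\sqrt2\lambda_{S1}&\lambda_{S3}\\ \sqrt2\lambda_{S1}&4\lambda_{41}&\sqrt2\lambda_{413}\\ \lambda_{S3}&\sqrt2\lambda_{413}&12\lambda_{43}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2\lambda_{41}&\sqrt2\lambda'\\ \sqrt2\lambda'&2\lambda_{413}\end{pmatrix}
\end{equation}
do not exceed $8\pi\simeq25.1$ in modulus. All our points have $\lambda'\le11.2$ and $\lambda_{S3}\le10.4$. The eigenvalues of the first matrix are bounded by its largest row sum, which is below $20.3$. Those of the second are $(2/3\pm\sqrt2)\lambda'$, below $23.4$ in modulus. Condition 4 follows, and the proof is complete.

\section{Discussion}\label{sec:disc}
The result applies unchanged to every $Z_{6n}$ model with fields $(\phi_n,\phi_{3n})$, as these share the potential (\ref{eq:V})~\cite{YZ}. It says nothing about the ordering $M_3<M_1$. The remarks that follow are estimates and are not part of the proof.

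The coupling $\lambda'$ cannot be traded for the generic conversion coupling $\lambda_{413}$. If $C=0$, Eq.~(\ref{eq:BE}) gives
\begin{equation}
\frac1{y_3(\infty)}\le\frac1{\bar y_3(20)}+\int_{20}^\infty(A_3+B)\,\frac{dx}{x^2},
\end{equation}
so $\xi_3$ falls only as an inverse power of the couplings. Reaching $\xi_3\sim10^{-4}$ would take $A_3+B\sim2\times10^5$, which means $\lambda_{413}/m$ of several tens.

There is no conflict with the scan of Ref.~\cite{YZ}. Our couplings are all below one only for $M_1\le138\GeV$, inside the window found there. Some growth with the mass is unavoidable in this regime. Since $\phi_3$ makes up at most a third of the dark particles, $\lambda_{S3}$ must be at least about three times its value in the singlet model, which is roughly $0.3m$. The values in Table~\ref{tab:fam} are sufficient but not optimal: we discarded the $hh$ and $t\bar t$ channels, the rate $B$, and all annihilations after $x=60$.

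The size of the couplings is the main limitation. At one loop, $16\pi^2\,d\lambda'/d\ln\mu=12\lambda'(\lambda_{41}+\lambda_{413})$, and $\lambda_{41}$ and $\lambda_{413}$ grow at a similar relative rate. This suggests a Landau pole at $\ln(\mu/M_1)\sim10/\lambda'$. That is around $10^8$ GeV for $M_1=100\GeV$, tens of TeV for $300$ GeV, and several TeV for family III. Our points therefore do not challenge the conclusions of Ref.~\cite{CC} about validity up to the Planck scale. Family III should be read as a tree-level statement, subject to large corrections. Loops also shift $\lambda_{S1}$ by about $\lambda_{413}\lambda_{S3}/8\pi^2$. The range in Eq.~(\ref{eq:point}) then refers to the renormalized coupling, and implies a tuning of order $10\%$ at $1$ TeV.

Like Ref.~\cite{YZ}, we have assumed kinetic equilibrium. The large portal coupling of $\phi_3$ keeps it at the SM temperature. For $\phi_1$, scattering on relativistic fermions gives the relaxation rate~\cite{Binder}
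\begin{equation}
\gamma\simeq\frac{160}{\pi^3}\,\frac{\lambda_{S1}^2T^6}{M_1^3m_h^4}\sum_fN_cm_f^2\qquad(T\ll m_h).
\end{equation}
For $\lambda_{S1}=0.01m$ and an effective sum of $20\GeV^2$, its ratio to the Hubble rate is about $3\,(M_1/100\GeV)^3(60/x)^4$. With this $\lambda_{S1}$ the assumption is well justified up to $x=60$ in families II and III. It is marginal near $x=60$ for the lightest masses, and it worsens for smaller $\lambda_{S1}$. A decoupling after $x=60$ does not affect the relic density bound. It also cools $\phi_1$ and so hinders the regeneration of $\phi_3$, which should lower $\xi_3$ further.

Indirect searches are not sensitive to these points. The annihilation rate of $\phi_1$ is at most about $10^{-28}\,{\rm cm}^3/{\rm s}$, that of $\phi_3$ is weighted by $\xi_3^2<10^{-8}$, and $\phi_1\phi_1\to\phi_1^\dagger\phi_3$ is closed at halo velocities. Direct detection remains the natural test. At the top of the range of $\lambda_{S1}$, the light species alone has $\sigma_1^{\rm SI}\simeq9\times10^{-49}\,{\rm cm}^2$, within a factor of about ten of the LZ limit in family I.

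\section{Conclusions}\label{sec:concl}
We have shown that semi-annihilations are not needed for a $Z_{2n}$ model with one complex and one real singlet to be viable over a wide mass range. Within the standard tree-level treatment, the minimal $Z_6(13)$ model gives the observed relic density and satisfies the LZ limit for every mass between $100$ GeV and $2$ TeV, with a stable vacuum and unitary amplitudes. This includes the interval from $300$ to $1850$ GeV, where earlier scans had found no solution with the complex scalar lighter. The proof rests on two bounds: Eq.~(\ref{eq:ybound}) for the total abundance out of chemical equilibrium, and Eq.~(\ref{eq:xi}) for the surviving heavy fraction. The solutions have a mass splitting of about $3\%$ and $\lambda'\approx6M_1/{\rm TeV}$, so the heavier ones call for new physics not far above the dark matter mass.

\begin{thebibliography}{99}
\bibitem{singlet} V.~Silveira and A.~Zee, Phys. Lett. B \textbf{161}, 136 (1985); J.~McDonald, Phys. Rev. D \textbf{50}, 3637 (1994); C.~P.~Burgess, M.~Pospelov and T.~ter Veldhuis, Nucl. Phys. B \textbf{619}, 709 (2001).
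\bibitem{Cline} J.~M.~Cline, K.~Kainulainen, P.~Scott and C.~Weniger, Phys. Rev. D \textbf{88}, 055025 (2013), arXiv:1306.4710.
\bibitem{LZ} J.~Aalbers et al. (LZ), Phys. Rev. Lett. \textbf{135}, 011802 (2025), arXiv:2410.17036.
\bibitem{ZN} C.~E.~Yaguna and \'O.~Zapata, JHEP \textbf{03} (2020) 109, arXiv:1911.05515.
\bibitem{Z5} G.~B\'elanger, A.~Pukhov, C.~E.~Yaguna and \'O.~Zapata, ``The $Z_5$ model of two-component dark matter,'' arXiv:2006.14922.
\bibitem{YZ} C.~E.~Yaguna and \'O.~Zapata, ``Two-component scalar dark matter in $Z_{2n}$ scenarios,'' JHEP \textbf{10} (2021) 185, arXiv:2106.11889.
\bibitem{CC} J.~P.~Carvalho-Corr\^ea, I.~M.~Pereira, B.~L.~S\'anchez-Vega and A.~C.~D.~Viglioni, ``Theoretical and experimental constraints on $\mathbb Z_{2n}$ multi-component dark matter models,'' Eur. Phys. J. C (2025), doi:10.1140/epjc/s10052-025-15042-8, arXiv:2502.19489.
\bibitem{GS} K.~Griest and D.~Seckel, Phys. Rev. D \textbf{43}, 3191 (1991).
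\bibitem{assisted} G.~B\'elanger and J.-C.~Park, ``Assisted freeze-out,'' arXiv:1112.4491; T.~N.~Maity and T.~S.~Ray, ``Exchange driven freeze out of dark matter,'' arXiv:1908.10343.
\bibitem{zombie} E.~D.~Kramer, E.~Kuflik, N.~Levi, N.~J.~Outmezguine and J.~T.~Ruderman, ``Heavy thermal relics from zombie collisions,'' arXiv:2003.04900.
\bibitem{Zportal} M.~J.~Dom\'inguez, O.~Rodr\'iguez and \'O.~Zapata, ``Reopening the $Z$ portal with semi-annihilations,'' arXiv:2406.01729.
\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl. Phys. B \textbf{360}, 145 (1991).
\bibitem{micro} G.~B\'elanger, F.~Boudjema, A.~Pukhov and A.~Semenov, ``micrOMEGAs4.1: two dark matter candidates,'' arXiv:1407.6129.
\bibitem{EoS} S.~Borsanyi et al., Nature \textbf{539}, 69 (2016), arXiv:1606.07494; K.~Saikawa and S.~Shirai, JCAP \textbf{05} (2018) 035, arXiv:1803.01038.
\bibitem{Planck} N.~Aghanim et al. (Planck), Astron. Astrophys. \textbf{641}, A6 (2020), arXiv:1807.06209.
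\bibitem{Walter} E.~Kamke, Acta Math. \textbf{58}, 57 (1932); W.~Walter, \emph{Ordinary Differential Equations} (Springer, 1998), \S10.
\bibitem{Binder} T.~Binder, T.~Bringmann, M.~Gustafsson and A.~Hryczuk, Phys. Rev. D \textbf{96}, 115010 (2017), arXiv:1706.07433.
\end{thebibliography}
\end{document}
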